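\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}

\begin{document}

\title[Partial Eisenstein series and partitions]
{Partial theta functions, partial Eisenstein series, and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-constant Fourier coefficients of the partial Eisenstein series
of Bringmann, Pandey and van Ittersum are shown to be positive and to
count certain labelled partitions, and their growth is determined. A
necessary and sufficient condition for positivity is obtained for a
three-parameter deformation of the Jacobi triple product.
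\end{abstract}

\maketitle

\section{Introduction}

The Eisenstein series are the Taylor coefficients of the logarithm of the
Jacobi theta function. Bringmann, Pandey and van Ittersum \cite{BPI}
applied the same construction to the series
\begin{equation}\label{eq:S}
S(\zeta)=\sum_{n\ge0}(-1)^n\zeta^{3n}q^{n(3n+1)/2}
\bigl(1-\zeta^2q^{2n+1}\bigr),
\end{equation}
which occurs in the rank generating function of unimodal sequences (cf.
\cite{KL}). They obtained the {\em partial Eisenstein series} $h_k$,
$k\ge1$, and their computations led to the following question (Question~(2)
in Sect.~8 of \cite{BPI}): are the Fourier coefficients of $h_k$ positive,
apart from the constant term $-1/2$ of $h_1$, and do they have a
combinatorial interpretation? The formula for these coefficients in
\cite{BPI}, Theorem~1.6, has terms of both signs. So does $-\log S(\zeta)$
itself, in which the coefficient of $q^5$ is
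$\zeta^8+\zeta^9+\zeta^{10}/5-\zeta^5$.

In this paper we answer both parts of the question in the affirmative, for
all $k$. We also show that the positivity is a general feature of the
Jacobi triple product, when the two halves of the theta series are deformed
separately.

The series \eqref{eq:S} belongs to the family
\[
\Theta=\sum_{n\ge0}(-1)^na^{\binom n2}b^{\binom{n+1}2}
\bigl(y^n-xz^na^{2n+1}\bigr),
\]
which reduces to the triple product at $x=y=z=1$. We put
$(x,y,z)=(e^{\alpha t},e^{\beta t},e^{\gamma t})$ with
$\alpha,\beta,\gamma\ge0$, and prove that all the coefficients of
$-\log\Theta$ in $t,a,b$ are nonnegative if and only if
$\gamma\le2\alpha+\beta$ (Theorem~\ref{th:criterion}). The series $h_k$
correspond to $(\alpha,\beta,\gamma)=(2,3,3)$. The partial theta functions
which Hikami \cite{Hi} attached to the Andrews--Gordon identities are
covered as well.

The proof rests on a factorization
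\begin{equation}\label{eq:intro}
\Theta=\Pi\cdot(1-R),
\end{equation}
where $\Pi$ is an infinite product, and $R$ is a combination of $xy-1$,
$yz-1$ and $x^2y-z$ whose coefficients are Hilbert series of graded
algebras. We derive \eqref{eq:intro} from an identity of Schilling and
Warnaar \cite{SW}; its case $x=z$ is a rearrangement of Warnaar's partial
theta identity \cite{Wa}. The algebras come from the jet schemes of a node
(cf. \cite{GS, BMS}). The idea of dividing a partial theta function by an
infinite product in order to exhibit positivity was used by Sokal
\cite{So} for a different problem. Inequalities for truncations of the
triple product were proved in \cite{AM, Ma, Ye}.

For $S(\zeta)$ there is a second and simpler factorization of the form
\eqref{eq:intro}, which comes from Euler's proof of the pentagonal number
theorem. It expresses each $h_k$ as a polynomial with positive coefficients
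in $q$-traces of diagonal operators on the space with a basis indexed by
partitions, plus a divisor sum. We read off from it that the $n$-th
coefficient of $h_k$ counts labelled rectangles and necklaces of labelled
Young diagrams with $n$ boxes (Theorem~\ref{th:count}). This number is
asymptotic to $(k-1)!$ times the number of $k$-tuples of partitions of
total size $n$ (Theorem~\ref{th:growth}). The case $k=1$ of the counting
formula is implicit in an identity of Zagier \cite{Za}.

We do not know whether a factorization like \eqref{eq:intro} exists for
the denominator identities of affine root systems of higher rank.

In Sect.~\ref{sec:setup}, we fix the notation and define the series under
study. The factorization \eqref{eq:intro} is established in
Sect.~\ref{sec:factor}, and the positivity criterion in
Sect.~\ref{sec:positive}. Sect.~\ref{sec:coeff} contains the combinatorial
interpretation and the asymptotics for $h_k$.

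\section{The setup for partial theta functions}
\label{sec:setup}

\subsection{Notation}

All identities below are identities of formal power series. We write
$f\preceq g$ if $g-f$ has nonnegative coefficients. For
$0\le n\le\infty$ we put $(w;q)_n=\prod_{0\le j<n}(1-wq^j)$. In
Sects.~\ref{sec:setup}--\ref{sec:positive} the base is usually a variable
$p$, and we abbreviate
\[
(w)_n=(w;p)_n,\qquad (w_1,\ldots,w_r)_n=(w_1)_n\cdots(w_r)_n.
\]
The partial theta function is
\[
\theta(u)=\sum_{n\ge0}(-u)^np^{\binom n2}.
\]

\subsection{The deformed triple product}

Let $a,b,x,y,z$ be variables, and set
\begin{equation}\label{eq:subst}
p=ab,\qquad u=yb,\qquad v=zap.
\end{equation}
Then the series $\Theta\in\Z[x,y,z][[a,b]]$ of the introduction is
\begin{equation}\label{eq:Theta}
\Theta=\theta(u)-xa\,\theta(v).
\end{equation}
Given real numbers $\alpha,\beta,\gamma$, we define series
$H_k=H_k^{\alpha,\beta,\gamma}(a,b)\in\R[[a,b]]$ by
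\begin{equation}\label{eq:Hk}
-\log\Theta\big|_{x=e^{\alpha t},\,y=e^{\beta t},\,z=e^{\gamma t}}
=\sum_{k\ge0}H_k\frac{t^k}{k!}.
\end{equation}

\subsection{The partial Eisenstein series}

We have $S(1)=(q;q)_\infty$ by the pentagonal number theorem. The partial
Eisenstein series $h_k$ of \cite{BPI} are given by
\begin{equation}\label{eq:hk}
e^{t/2}S(e^t)=(q;q)_\infty
\exp\Bigl(-\sum_{k\ge1}h_k\frac{t^k}{k!}\Bigr),
\end{equation}
where $t$ is $2\pi i$ times the elliptic variable. For example,
\begin{align*}
h_1&=-\tfrac12+2q+5q^2+7q^3+12q^4+14q^5+\cdots,\\
h_2&=4q+17q^2+37q^3+83q^4+140q^5+\cdots,\\
h_3&=8q+59q^2+197q^3+579q^4+1316q^5+\cdots.
\end{align*}
Since $\Theta$ becomes $S(\zeta)$ for $a=q$, $b=q^2$, $x=\zeta^2$ and
$y=z=\zeta^3$, we have
\begin{equation}\label{eq:hH}
h_k=-\tfrac12\delta_{k,1}+H_k^{2,3,3}(q,q^2),\qquad k\ge1.
\end{equation}

\section{The factorization}
\label{sec:factor}

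\subsection{The divided difference}

In this subsection and the next, $p,u,v$ are independent variables. Put
$\phi_n=\sum_{i+j=n}u^iv^j$ for $n\ge0$ and $\phi_{-1}=0$, and define
\[
D(u,v)=\frac{u\theta(u)-v\theta(v)}{u-v}
=\sum_{n\ge0}(-1)^np^{\binom n2}\phi_n .
\]
Note that $D(up,vp)=-\sum_{n\ge1}(-1)^np^{\binom n2}\phi_{n-1}$. Since
$\phi_n-v\phi_{n-1}=u^n$ and $\phi_n-u\phi_{n-1}=v^n$, we obtain
\begin{equation}\label{eq:thetaD}
\theta(u)=D(u,v)+vD(up,vp),\qquad
\theta(v)=D(u,v)+uD(up,vp).
\end{equation}
In the same way, the relation $\phi_n=(u+v)\phi_{n-1}-uv\phi_{n-2}$ for
$n\ge1$ gives
\begin{equation}\label{eq:rec}
D(u,v)+(u+v)D(up,vp)+uvp\,D(up^2,vp^2)=1.
\end{equation}
By induction on the degree in $u,v$, the equation \eqref{eq:rec} has only
one solution in $\Z[[p,u,v]]$.

The next identity is due to Schilling and Warnaar \cite{SW} (also cf.
\cite{Wa}). We include a direct proof.

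\begin{lemma}\label{lem:SW}
Let $E_n=(up^n,vp^n)_\infty$ and
$c_n(w)=p^n(wp^{n-2})_n(p^{n+1})_\infty$. Then
\[
D(u,v)=\sum_{n\ge0}c_n(uv)E_n .
\]
\end{lemma}

\begin{proof}
The right-hand side converges in $\Z[u,v][[p]]$; call it
$\widetilde D(u,v)$. It suffices to check \eqref{eq:rec} for
$\widetilde D$. Write $w=uv$ and $d_n=(wp^n)_n(p^{n+1})_\infty$, so that
$c_n(wp^2)=p^nd_n$. We agree that $c_n=d_n=0$ for $n<0$. From
$E_n=(1-up^n)(1-vp^n)E_{n+1}$ we get
\[
(u+v)\widetilde D(up,vp)=\sum_{n\ge0}d_n\bigl((1+wp^{2n})E_{n+1}-E_n\bigr).
\]
We sum by parts. The boundary term $d_N(1+wp^{2N})E_{N+1}$ tends to $1$ in
the $p$-adic topology. Hence the left-hand side of \eqref{eq:rec} for
$\widetilde D$ equals $1+\sum_{n\ge0}\kappa_nE_n$, where
\[
\kappa_n=c_n(w)+(1+wp^{2n-2})d_{n-1}-d_n+wp\,c_{n-2}(wp^4).
\]
We have $\kappa_0=(p)_\infty-(p)_\infty=0$, and
\[
\kappa_1=(p^2)_\infty\bigl((p-w)+(1+w)(1-p)-(1-wp)\bigr)=0 .
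\]
For $n\ge2$, put $s=p^n$ and $r=wp^{n-1}$. Dividing $\kappa_n$ by
$(wp^n)_{n-2}(p^{n+1})_\infty$ leaves
\begin{multline*}
s(1-r/p)(1-r)+(1+rs/p)(1-r)(1-s)\\
-(1-rs/p)(1-rs)+r(1-s/p)(1-s).
\end{multline*}
The coefficients of $1$, $r$ and $r^2$ in this expression all vanish.
\end{proof}

\subsection{The jet schemes of a node}

For $n\ge1$, we introduce
\[
G_n=\frac{(uvp^{n-1})_{n-1}}{(u,v)_n}\in\Z[[p,u,v]].
\]

\begin{lemma}\label{lem:jet}
We have $G_n\succeq0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $A=\C[\xi_0,\ldots,\xi_{n-1},\eta_0,\ldots,\eta_{n-1}]$, graded by
giving $\xi_i$ the weight $up^i$ and $\eta_j$ the weight $vp^j$. The
quadric $f_l=\sum_{i+j=l}\xi_i\eta_j$ has weight $uvp^l$. It is the
coefficient of $T^l$ in the product of $\xi(T)=\sum\xi_iT^i$ and
$\eta(T)=\sum\eta_jT^j$.

The $n$ quadrics $f_{n-1},\ldots,f_{2n-2}$ vanish at a point of $\C^{2n}$
exactly when $\xi=0$, or $\eta=0$, or $\deg\xi+\deg\eta\le n-2$. Their
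common zero set is therefore a finite union of coordinate subspaces of
dimension $n$. Homogeneous polynomials whose zero set has codimension
equal to their number form a regular sequence (cf. \cite{BH},
Theorem~2.1.2). In particular $f_{n-1},\ldots,f_{2n-3}$ is a regular
sequence. Thus $G_n$ is the Hilbert series of
$A/(f_{n-1},\ldots,f_{2n-3})$.
\end{proof}

\begin{remark}
After reversing the order of the indices, the equations
$f_{n-1}=\cdots=f_{2n-2}=0$ define the $(n-1)$-st jet scheme of the node
$\xi\eta=0$. Jet schemes of monomial hypersurfaces and their Hilbert series
are studied in \cite{GS, BMS}.
\end{remark}

\subsection{The factorization of $\Theta$}

We now make the substitution \eqref{eq:subst}, so that $uv=yzp^2$. Define
\begin{align}
\Pi&=(1-xa)(p,u,v)_\infty,\label{eq:Pi}\\
R&=\sum_{n\ge1}p^nG_n\left(\frac{(yz-1)p^n}{(p)_n}
+\frac{xy-1}{(p)_{n-1}}+\frac{(x^2y-z)\,a}{(1-xa)(p)_{n-1}}\right).
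\label{eq:R}
\end{align}

\begin{proposition}\label{prop:factor}
We have $\Theta=\Pi\cdot(1-R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Theta} and \eqref{eq:thetaD},
\[
\Theta=(1-xa)D(u,v)+p(za-xy)D(up,vp).
\]
We expand both terms by Lemma~\ref{lem:SW}, using
$D(up,vp)=\sum_{n\ge1}c_{n-1}(uvp^2)E_n$. The term with $E_0$ is $\Pi$. For
$n\ge1$ we have
\begin{align*}
c_n(uv)E_n&=(p,u,v)_\infty\,\frac{p^nG_n}{(p)_n}\,(1-yzp^n),\\
p\,c_{n-1}(uvp^2)E_n&=(p,u,v)_\infty\,\frac{p^nG_n}{(p)_n}\,(1-p^n).
\end{align*}
Therefore
\[
\frac{\Theta}{\Pi}=1+\sum_{n\ge1}\frac{p^nG_n}{(p)_n}
\left(1-yzp^n+(1-p^n)\frac{za-xy}{1-xa}\right).
\]
It remains to insert the two identities
\begin{align*}
1-yzp^n&=(1-p^n)-(yz-1)p^n,\\
1+\frac{za-xy}{1-xa}&=-(xy-1)-\frac{(x^2y-z)\,a}{1-xa}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
At $x=y=z=1$ we have $R=0$, and Proposition~\ref{prop:factor} is the Jacobi
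triple product identity $\Theta=(a,b,p)_\infty$.
\end{remark}

\section{The positivity of the logarithm}
\label{sec:positive}

\subsection{The criterion}

The three differences in \eqref{eq:R} determine the answer.

\begin{theorem}\label{th:criterion}
Let $\alpha,\beta,\gamma\ge0$. The following are equivalent:
\begin{enumerate}
\item $H_k^{\alpha,\beta,\gamma}\succeq0$ for all $k\ge0$;
\item $H_1^{\alpha,\beta,\gamma}\succeq0$;
\item $\gamma\le2\alpha+\beta$.
\end{enumerate}
When they hold, we have for all $k\ge1$
\begin{equation}\label{eq:lower}
H_k^{\alpha,\beta,\gamma}\succeq\sum_{d\ge1}d^{k-1}
\left(\alpha^ka^d+\frac{\beta^kb^d+\gamma^k(ap)^d}{1-p^d}\right).
\end{equation}
If $\alpha,\beta,\gamma$ are integers, then $H_k$ has integer coefficients
for $k\ge1$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Modulo $b^2$ we have
$\Theta\equiv1-xa-b(y-xza^3)$. So the coefficient of $a^3b$ in
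$-\log\Theta$ is $x^3y-xz$, and its coefficient in $H_1$ is
$2\alpha+\beta-\gamma$. Hence (2) implies (3).

Assume (3), and regard everything as a series in $t,a,b$. If
$c\ge c'\ge0$, then $e^{ct}\succeq0$ and $e^{ct}-e^{c't}\succeq0$. Thus
$x$, $y$, $z$, $xy-1$, $yz-1$ and $x^2y-z$ are all $\succeq0$. By
Lemma~\ref{lem:jet} and \eqref{eq:R}, we get $R\succeq0$. As $R$ is
divisible by $ab$, Proposition~\ref{prop:factor} gives
\[
-\log\Theta=-\log\Pi+\sum_{r\ge1}\frac{R^r}{r}\succeq-\log\Pi
=\sum_{d\ge1}\frac1d\left((xa)^d+\frac{p^d+u^d+v^d}{1-p^d}\right).
\]
Taking the coefficient of $t^k/k!$ proves (1) and \eqref{eq:lower}.

For the last assertion, note that $\partial_t^k\log\Theta$ is a polynomial
over $\Z$ in the ratios $\partial_t^j\Theta/\Theta$. At $t=0$, each
$\partial_t^j\Theta$ lies in $\Z[[a,b]]$, and $\Theta$ is a unit of this
ring.
\end{proof}

\subsection{The one-variable series}

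For integers $0<i<M$, consider
\[
S_{M,i}(\zeta)=\sum_{n\ge0}(-1)^n\zeta^{Mn}q^{Mn(n+1)/2-in}
\bigl(1-\zeta^{2i}q^{i(2n+1)}\bigr).
\]
We have $S_{3,1}=S$. For odd $M$ and $i<M/2$, these are the series which
Hikami \cite{Hi} associated with the Andrews--Gordon identities of modulus
$M$.

\begin{theorem}\label{th:positive}
\begin{enumerate}
\item For all $0<i<M$ and $k\ge1$, the coefficient of $t^k/k!$ in
$-\log S_{M,i}(e^t)$ is a power series in $q$ with nonnegative integer
coefficients.
\item For all $k,n\ge1$, the coefficient of $q^n$ in $h_k$ is a positive
integer.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficient in (1) is $H_k^{2i,M,M}(q^i,q^{M-i})$, to which
Theorem~\ref{th:criterion} applies. Part (2) follows from \eqref{eq:hH}:
by \eqref{eq:lower}, the coefficient in question is at least $2^kn^{k-1}$.
\end{proof}

\section{The Fourier coefficients of $h_k$}
\label{sec:coeff}

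\subsection{The $q$-traces}

Given a nonempty partition $\la$, we denote by $\la_1$ its largest part and
by $m(\la)$ the multiplicity of that part. So the Young diagram of $\la$
has $\la_1$ columns and $m(\la)$ longest rows. We define
\[
W(\zeta)=\sum_{\la\ne\emptyset}
\bigl(\zeta^{\la_1+m(\la)}-\zeta^{\la_1}\bigr)q^{|\la|}.
\]
Then $W(e^t)=\sum_{j\ge1}W_j\,t^j/j!$, where
\begin{equation}\label{eq:Wj}
W_j=\sum_{\la\ne\emptyset}
\bigl((\la_1+m(\la))^j-\la_1^j\bigr)q^{|\la|}.
\end{equation}
Each $W_j$ is the $q$-trace of a diagonal operator with nonnegative
eigenvalues on the graded vector space with a basis indexed by partitions.

\begin{proposition}\label{prop:Euler}
We have $S(\zeta)=(\zeta q;q)_\infty\bigl(1-W(\zeta)\bigr)$.
\end{proposition}

\begin{proof}
We work in $\Z[[\zeta,q]]$. It is immediate from \eqref{eq:S} that
\begin{equation}\label{eq:Euler}
S(\zeta)=1-\zeta^2q-\zeta^3q^2S(\zeta q),
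\end{equation}
and this equation determines $S$. Let
$\widetilde S(\zeta)=(1-\zeta)\sum_{n\ge0}\zeta^n(\zeta q;q)_n$. Summation
by parts gives
\begin{align*}
\widetilde S(\zeta)&=1-\sum_{n\ge1}\zeta^{n+1}q^n(\zeta q;q)_{n-1}\\
&=1-\zeta^2q-\zeta^3q^2(1-\zeta q)\sum_{n\ge0}(\zeta q)^n(\zeta q^2;q)_n .
\end{align*}
So $\widetilde S$ satisfies \eqref{eq:Euler}, and $\widetilde S=S$.

Next we substitute
$(\zeta q;q)_n=(\zeta q;q)_\infty\sum_{j\ge0}\zeta^jq^{j(n+1)}/(q;q)_j$
in $\widetilde S$ and sum over $n$. The result is
\[
\frac{S(\zeta)}{(\zeta q;q)_\infty}
=1-(\zeta-1)\sum_{j\ge1}\frac{\zeta^jq^j}{(q;q)_j(1-\zeta q^j)} .
\]
Here $q^j/(q;q)_j$ enumerates the partitions with largest part $j$, and the
term $\zeta^lq^{jl}$ of the geometric series adjoins $l$ further parts
equal to $j$. Hence the sum over $j$ equals
$\sum_{\la\ne\emptyset}q^{|\la|}\sum_{l=0}^{m(\la)-1}\zeta^{\la_1+l}$.
Multiplying it by $\zeta-1$ gives $W(\zeta)$.
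\end{proof}

\begin{remark}
The equality $\widetilde S=S$ goes back to Euler (cf. \cite{An, Za}), and
the second step of the proof is a case of a transformation in Fine's book
\cite{Fi}.
\end{remark}

\subsection{The labelled diagrams}

Let $I$ be a nonempty finite set. A {\em labelled diagram} on $I$ is a
nonempty Young diagram together with an assignment of each element of $I$
either to a column or to a longest row, such that at least one element is
assigned to a row. By \eqref{eq:Wj}, the labelled diagrams on $I$, counted
by their number of boxes, have generating function $W_{|I|}$.

A {\em $k$-necklace} is a set partition of $\{1,\ldots,k\}$, together with
a cyclic order on its blocks and a labelled diagram on each block. A {\em
$k$-rectangle} is a nonempty rectangular Young diagram together with an
assignment of each element of $\{2,\ldots,k\}$ to a column. In both cases,
the {\em size} is the total number of boxes. There are
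$\sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1}$ $k$-rectangles of size $n$.

\begin{theorem}\label{th:count}
For $k\ge1$, we have
\begin{equation}\label{eq:count}
h_k=-\tfrac12\delta_{k,1}+\sum_{n\ge1}\sigma_{k-1}(n)q^n
+\sum_{\pi}(|\pi|-1)!\prod_{I\in\pi}W_{|I|},
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\ldots,k\}$ and $|\pi|$ is
the number of blocks. In particular, for $n\ge1$ the coefficient of $q^n$
in $h_k$ is the total number of $k$-rectangles and $k$-necklaces of size
$n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Euler},
\[
-\log S(e^t)=\sum_{d,j\ge1}\frac{e^{dt}q^{dj}}d
+\sum_{r\ge1}\frac{W(e^t)^r}{r}.
\]
We take the coefficient of $t^k/k!$ and compare with \eqref{eq:hk}. The
first sum gives the divisor sums. The coefficient of $t^k/k!$ in
$W(e^t)^r$ is the sum of $\prod_IW_{|I|}$ over the ordered set partitions
of $\{1,\ldots,k\}$ into $r$ blocks. Dividing by $r$ replaces the $r!$
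linear orders of the blocks by their $(r-1)!$ cyclic orders.
\end{proof}

\begin{remark}
Theorem~\ref{th:count} gives a second proof of part (2) of
Theorem~\ref{th:positive}. For $k=1$, it says that the $n$-th coefficient
of $h_1$ is $\sigma_0(n)+\sum_{|\la|=n}m(\la)$, which can also be read off
from Zagier's formula \cite{Za} for
$\sum_{n\ge0}\bigl((q;q)_n-(q;q)_\infty\bigr)$.
\end{remark}

\subsection{The growth of the coefficients}

Let $\mathcal P=1/(q;q)_\infty$, and write
$\mathcal P^k=\sum_nP_k(n)q^n$. We use the classical asymptotic formula
(cf. \cite{Me}), valid for fixed $k\ge1$ as $n\to\infty$:
\begin{equation}\label{eq:HR}
P_k(n)\sim\frac1{\sqrt2}\Bigl(\frac k{24}\Bigr)^{\frac{k+1}4}
n^{-\frac{k+3}4}\,e^{\pi\sqrt{2kn/3}} .
\end{equation}
It implies that $P_1(n-1)\sim P_1(n)$, and that
\begin{equation}\label{eq:small}
n^CP_r(n)=o(P_k(n))\qquad\text{for all $C$ and all $0\le r<k$}.
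\end{equation}

\begin{lemma}\label{lem:W1}
The coefficient $w(n)$ of $q^n$ in $W_1$ satisfies $w(n)\ge P_1(n)$ for
$n\ge1$, and $w(n)\sim P_1(n)$.
\end{lemma}

\begin{proof}
Transposition turns $m(\la)$ into the smallest part $s(\la)$, so
$w(n)=\sum_{|\la|=n}s(\la)$. The inequality follows.

If $s=s(\la)\ge4$, we may replace one smallest part of $\la$ by any
partition of $s$ into parts at most $3$. The number of choices is the
integer nearest to $(s+3)^2/12$, which is at least $s^2/12$. The resulting
partition of $n$ determines both $\la$ and the choice. Since
$s(\la)^2\le9$ for the other $\la$, we obtain
$\sum_{|\la|=n}s(\la)^2\le21P_1(n)$. There are $P_1(n)-P_1(n-1)$ partitions
of $n$ with $s(\la)\ge2$. By the Cauchy--Schwarz inequality,
\[
w(n)-P_1(n)\le\sqrt{21P_1(n)\bigl(P_1(n)-P_1(n-1)\bigr)}=o(P_1(n)).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:growth}
For fixed $k\ge1$ and $n\to\infty$, the coefficient of $q^n$ in $h_k$ is
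asymptotic to
\[
\frac{(k-1)!}{\sqrt2}\Bigl(\frac k{24}\Bigr)^{\frac{k+1}4}
n^{-\frac{k+3}4}\,e^{\pi\sqrt{2kn/3}} .
\]
\end{theorem}

\begin{proof}
We estimate the terms of \eqref{eq:count}. The divisor sum has polynomial
growth. Since $\la_1+m(\la)\le|\la|+1$, a set partition with $r$ blocks
contributes $O(n^kP_r(n))$ to the coefficient of $q^n$. By
\eqref{eq:small}, this is $o(P_k(n))$ when $r<k$.

The remaining term is $(k-1)!\,W_1^k$. Given $\epsilon>0$,
Lemma~\ref{lem:W1} provides a polynomial $Q\succeq0$ such that
\[
0\preceq\mathcal P-1\preceq W_1\preceq(1+\epsilon)\mathcal P+Q.
\]
We raise these inequalities to the $k$-th power. For $1\le r<k$, the
sequence $P_r(n)$ is nondecreasing, so the $n$-th coefficient of a
polynomial times $\mathcal P^r$ is $O(P_r(n))=o(P_k(n))$. Hence the $n$-th
coefficient of $W_1^k$ lies between $(1+o(1))P_k(n)$ and
$((1+\epsilon)^k+o(1))P_k(n)$. As $\epsilon$ is arbitrary, the theorem
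follows from \eqref{eq:HR}.
\end{proof}

\end{document}
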